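\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Nmin}{N_{\min}}
\newcommand{\Nmed}{N_{\mathrm{med}}}
\newcommand{\Nmax}{N_{\max}}
\newcommand{\tu}{\tilde u}

\begin{document}

\title{Small energy global regularity for the Majda--McLaughlin--Tabak equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $iu_t=|D|^\al u-|u|^2u$ on the real line for $0<\al<1$. Using the density-flux method of Ifrim--Tataru \cite{IT1,IT4} with scale-invariant normal form corrections, we prove that $H^s$ solutions, $s>\frac12$, are global and decay whenever the data are small in the critical space $\dot B^{(1-\al)/2}_{2,\infty}$. No spatial localization is assumed. For $\al=\frac12$ the equation is energy-critical, and we obtain global regularity for small kinetic energy. In that case we also construct local energy-conserving solutions for all data in the energy space.
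\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The \textbf{Majda--McLaughlin--Tabak model} \cite{MMT} is a standard one-dimensional test case for wave turbulence. With a local, attractive nonlinearity it is the fractional Schr\"odinger equation
\begin{equation}\label{MMT}
iu_t=\om(D)u-|u|^2u,\qquad u(0)=u_0,\qquad \om(\xi)=|\xi|^\al,\quad 0<\al<1,
\end{equation}
for $u:\R_t\times\R_x\to\mathbb C$. The main case is $\al=\frac12$, where $\om$ is the dispersion relation of deep gravity water waves. In contrast with $\om=\xi^2$, this relation has nontrivial four-wave resonances, which can carry energy to high frequencies.

The flow conserves the mass $\|u\|_{L^2}^2$ and the energy
\[
\mathcal E(u)=\tfrac12\|u\|_{\dot H^{\al/2}}^2-\tfrac14\|u\|_{L^4}^4.
\]
Its scaling $u\mapsto\lambda^{\al/2}u(\lambda^\al t,\lambda x)$ preserves the norm of $\dot H^{s_c}$, where $s_c=\frac{1-\al}{2}$. Thus \eqref{MMT} is energy-critical for $\al=\frac12$ and energy-supercritical for $\al<\frac12$. We consider the problem of \textbf{small energy global regularity}: does a smooth solution with small critical norm stay smooth for all time, however large its other norms are?

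\subsection{Known results for fractional Schr\"odinger equations and cubic flows}
Strichartz estimates for \eqref{MMT} lose derivatives. They give local well-posedness for $s>\frac12-\frac\al4$; see Hong \& Sire \cite{HS} and Dinh \cite{Dinh}. For $\al=\frac12$ this means $s>\frac38$, while the energy controls only $H^{1/4}$. For $1<\al<2$, Cho, Hwang, Kwon \& Lee \cite{CHKL} showed that uniform continuity of the flow fails below the corresponding threshold. The energy-critical theory of Guo, Sire, Wang \& Zhao \cite{GSWZ} avoids the loss through radial symmetry in dimensions at least two. See Thirouin \cite{Th} for the circle, and Panthee, Patterson \& Wang \cite{PPW} for the model with derivatives in the nonlinearity.

For $\al=\frac12$, Ionescu \& Pusateri \cite{IP} proved global existence and modified scattering for data that are small in a high Sobolev norm and in a weighted norm.

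For non-localized data, Ifrim \& Tataru conjectured that small solutions of one-dimensional cubic flows are global if the interaction of waves of equal frequency is defocusing. They proved this for semilinear Schr\"odinger flows in \cite{IT1}; see also the low regularity work of Ifrim, Martinez \& Tataru \cite{IMT}. The work closest to ours is \cite{IT4}. It treats general smooth dispersion relations with $\om''\ne0$, and it already requires smallness only at the critical Sobolev index. Equation \eqref{MMT} is defocusing in their sense, because $\om''<0$ on each half-line. It is not covered by \cite{IT4}: the symbol $|\xi|^\al$ is neither smooth nor concave on $\R$, its group velocity is unbounded near $\xi=0$, and it has nontrivial resonances. To our knowledge, global regularity under smallness of the critical norm alone was not known for \eqref{MMT} with $\al\le\frac12$.

\subsection{Critical norms and frequency envelopes}
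The letters $N,K,H,k$ denote numbers in $2^{\mathbb Z}$. Let $u_N=P_Nu$ be the homogeneous Littlewood--Paley pieces, with even symbols taking values in $[0,1]$ and supported in $N/2\le|\xi|\le2N$. We write $u^y(x)=u(x+y)$ and
\[
a_N=N^{s_c}\|P_Nu_0\|_{L^2},\qquad \|u_0\|_{\cB}=\sup_Na_N\lesssim\|u_0\|_{\dot H^{s_c}},
\]
so that $\cB=\dot B^{s_c}_{2,\infty}$. For $0<\gamma<1\le\sigma$ we use two frequency envelopes in the sense of Tao \cite{Tao}:
\begin{equation}\label{Envelopes}
c_N=\sup_Ka_K\min\Big\{\Big(\frac NK\Big)^\gamma,\Big(\frac KN\Big)^\sigma\Big\},\qquad
\hat c_N=\sup_Ka_K\min\Big\{\frac NK,\frac KN\Big\}^\gamma.
\end{equation}
Then $a_N\le c_N\le\hat c_N\le\|u_0\|_\cB$, and Young's inequality gives
\begin{equation}\label{EnvelopeSum}
\sum_NN^{2(r-s_c)}c_N^2\lesssim\|u_0\|_{\dot H^r}^2,\qquad s_c\le r<s_c+\sigma.
\end{equation}

\subsection{Main results}
Our first result is a scale-invariant a priori estimate.

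\begin{theorem}\label{t:Apriori}
Let $0<\al<1$ and $\sigma\ge1$. There are $\gamma,\epsilon>0$, and for each $E>0$ a number $\tau(E)>0$, with the following property. Let $u\in C(I;H^\infty)$ solve \eqref{MMT} on an interval $I\ni0$, and assume one of the conditions
\begin{itemize}
\item[(a)] $\|u_0\|_\cB\le\epsilon$;
\item[(b)] $\|u_0\|_\cB\le E$, $\sup_{N\ge N_*}a_N\le\epsilon$ for some $N_*$, and $|t|\le\tau(E)N_*^{-\al}$ on $I$.
\end{itemize}
Then the following bounds hold on $I\times\R$, with constants depending only on $\al$ and $\sigma$.
\begin{enumerate}
\item Energy bound: $\|u_N\|_{L^\infty L^2}\lesssim c_NN^{-s_c}$.
\item Strichartz bound: $\|u_N\|_{L^6}^3\lesssim\hat c_Nc_NN^{\al-\frac12}$.
\item Bilinear bound: $\sup_y\|\p_x(u_K\bar u_H^y)\|_{L^2}\lesssim\hat c_Kc_HH^{\frac{1+\al}2}$ for $K\le H$.
\end{enumerate}
\end{theorem}

Our second result is global regularity, together with a lifespan bound for large data.

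\begin{theorem}\label{t:Global}
Let $0<\al<1$, and let $\epsilon,\tau$ be given by Theorem \ref{t:Apriori} with $\sigma=1$. Let $u_0\in H^s$ with $s>\frac12$.
\begin{enumerate}
\item If $\|u_0\|_\cB\le\epsilon$, then \eqref{MMT} has a unique solution $u\in C(\R;H^s)$, and $\|u(t)\|_{L^\infty}\to0$ as $|t|\to\infty$. Moreover
\[
\sup_t\|u(t)\|_{H^s}\lesssim\|u_0\|_{H^s}
\]
if $s\le1$. For $s>1$ this bound holds when $\|u_0\|_\cB$ is small depending also on $s$.
\item If $\|u_0\|_\cB\le E$ and $\sup_{N\ge N_*}a_N\le\epsilon$, then the $H^s$ solution exists for $|t|\le\tau(E)N_*^{-\al}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\al=\frac12$, the hypothesis of (1) says that each dyadic frequency band carries little kinetic energy. The mass and the total energy may be arbitrarily large. By (2), a solution that is bounded in $\cB$ and blows up at time $T$ satisfies $N^{s_c}\|u_N(t)\|_{L^2}>\epsilon$ at every $t<T$, for some $N\gtrsim(T-t)^{-1/\al}$.
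\end{remark}

The last result concerns rough data in the energy-critical case.

\begin{theorem}\label{t:EnergySpace}
Let $\al=\frac12$ and $u_0\in H^{1/4}$. Then \eqref{MMT} has a solution $u\in C([-T,T];H^{1/4})$ for some $T=T(u_0)>0$. It is a strong limit of smooth solutions and conserves mass and energy. If $\|u_0\|_\cB\le\epsilon$, there is such a solution on all of $\R$.
\end{theorem}

\begin{remark}
We do not prove uniqueness in Theorem \ref{t:EnergySpace}. We also do not treat the opposite sign of the nonlinearity, for which wave trains are modulationally unstable \cite{ZGPD} and our proof of the $L^6$ bound fails.
\end{remark}

\subsection{Main difficulties and strategy of the proof}
We follow the scheme of \cite{IT1,IT4}. One adds quartic corrections to frequency-localized mass and momentum densities and inserts them into an interaction Morawetz functional of the type used in \cite{CKSTT,PV}. Three points need attention for \eqref{MMT}.

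\textbf{1. Infinitely many low frequencies.} Transversal bilinear estimates bound the interaction with a wave of low frequency $k$ by $\hat c_k$, with no gain as $k\to0$. This cannot be summed. However, a quartet in which one frequency is far below the other three is nonresonant, by the strict subadditivity of $|\xi|^\al$. We remove all such quartets by modifying the densities, and the resulting sextic terms are summable.

\textbf{2. Nontrivial resonances.} These cannot be removed by normal forms. Each of them splits into two transversal pairs, and we estimate it directly.

\textbf{3. The sign of the Morawetz form.} For $\om\ne\xi^2$ the quartic part of the Morawetz identity is not a perfect square. Here it has an exact sign, because $\xi^{\al-1}$ is operator monotone decreasing in the sense of L\"owner \cite{Lo}. This gives the $L^6$ bound first, and the bilinear bounds follow. A related resolvent formula was used for virial identities by Boulenger, Himmelsbach \& Lenzmann \cite{BHL}.

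Section \ref{s:Cubic} sets up the bootstrap and estimates the nonlinearity. Section \ref{s:Density} constructs the modified densities, and Section \ref{s:Morawetz} proves the Morawetz estimates. The theorems are proved in Section \ref{s:Global}. Appendix \ref{s:Forms} fixes the notation for multilinear forms, and Appendix \ref{s:Resonance} contains the resonance computations.

\section{Bootstrap bounds and the cubic nonlinearity}\label{s:Cubic}
In this section and the next two, $u\in C([0,T];H^\infty)$ is a nonzero solution and $\cN=|u|^2u$. Lebesgue norms are taken on $[0,T]\times\R$, with time as the outer variable. For $A\ge2$ put
\[
d_N=Ac_N,\qquad e_N=A\hat c_N,\qquad m_N=d_NN^{-s_c}.
\]
We assume the bootstrap bounds
\begin{align}
\|u_N\|_{L^\infty L^2}&\le m_N,\label{H1}\\
\|u_N\|_{L^6}^3&\le e_NN^{\al/2}m_N,\label{H2}\\
\sup_y\|\p_x(u_K\bar u_H^y)\|_{L^2}&\le e_KHm_H,\qquad K\le H.\label{H3}
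\end{align}
Implicit constants never depend on $A$, $T$ or $u$. Our goal is the following improvement.

\begin{proposition}\label{t:Improve}
Let $\mu_N=A^{-2}+e_N^{1/2}$. If $\gamma=\gamma(\al,\sigma)$ is small, then \eqref{H1}--\eqref{H3} imply
\begin{align}
\|u_N\|_{L^\infty L^2}^2&\lesssim\mu_Nm_N^2,\label{I1}\\
\|u_N\|_{L^6}^6&\lesssim\mu_N\,e_N^2N^\al m_N^2,\label{I2}\\
\sup_y\|\p_x(u_K\bar u_H^y)\|_{L^2}^2&\lesssim(\mu_K+\mu_H)^{1/2}e_K^2H^2m_H^2,\qquad K\le H.\label{I3}
\end{align}
\end{proposition}

\subsection{Conventions and product estimates}
We take $\gamma\le s_c/2$. By \eqref{Envelopes}, the sequences $d,e,m$ take comparable values at comparable frequencies, and for $K\le H$,
\begin{equation}\label{Slow}
m_H\le(K/H)^{s_c/2}m_K,\qquad d_K\le(H/K)^\sigma d_H.
\end{equation}
We use two conventions.

First, every estimate for a product is uniform with respect to separate translations of the factors. We usually omit the translations.

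Second, when a frequency $N$ is fixed we write $e=e_N$. Any other $e_K$ is at most $e\max\{K/N,N/K\}^\gamma$. In each frequency sum below, the summand contains boundedly many factors $e_K$. It also decays like a power of the ratio between the smallest and largest frequencies involved, $N$ included, with an exponent depending only on $\al$ and $\sigma$. We take $\gamma$ small compared with these finitely many exponents. Then each $e_K$ in such a sum may be replaced by $e$, and we do so.

Bernstein's inequality gives $\|u_K\|_{L^\infty}\lesssim e_KK^{\al/2}$. If $K\le H/8$, then $u_K\bar u_H$ has frequency comparable to $H$, so \eqref{H3} gives
\begin{equation}\label{Transversal}
\|u_Ku_H\|_{L^2}\lesssim e_Km_H.
\end{equation}

\begin{lemma}\label{t:Trilinear}
Let $K_1\le K_2\le K_3$ and $\bar e=\max_je_{K_j}$. Then
\begin{equation}\label{Trilinear}
\|u_{K_1}u_{K_2}u_{K_3}\|_{L^2}\lesssim(\bar e+\bar e^2)(K_1K_2)^{\al/4}m_{K_3}.
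\end{equation}
If $K_3\ge64K_1$, the first factor on the right can be replaced by $\bar e^{3/2}+\bar e^2$.
\end{lemma}

\begin{proof}
If $K_3<64K_1$, use \eqref{H2}. If $K_2\le K_3/8$, put $u_{K_1}$ in $L^\infty$ and use \eqref{Transversal}. In the remaining case $K_2\sim K_3$ and $K_1\le K_2/8$. H\"older's inequality then bounds the product by
\[
\|u_{K_1}u_{K_2}\|_{L^2}^{1/2}\|u_{K_1}\|_{L^\infty}^{1/2}\|u_{K_2}\|_{L^6}^{1/2}\|u_{K_3}\|_{L^6}
\lesssim\bar e^{3/2}(K_1K_2)^{\al/4}m_{K_3}.\qedhere
\]
\end{proof}

\subsection{Bounds for frequency-localized cubic terms}
Let $\tilde P_N=\sum_{N/8\le K\le8N}P_K$ and $\tu_N=\tilde P_Nu$. For a triple $\bN=(N_1,N_2,N_3)$ with ordered entries $\Nmin\le\Nmed\le\Nmax$, set
\[
Z_{N,\bN}=\tilde P_N\big(u_{N_1}\bar u_{N_2}u_{N_3}\big).
\]
Norms of $Z_{N,\bN}$ include a supremum over translations of the three factors. This term vanishes unless $\Nmax\ge N/100$. When $\Nmax\ge2^{10}N$, it also vanishes unless $\Nmed\ge\Nmax/16$.

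\begin{lemma}\label{t:Cubic}
With $e=e_N$, we have
\begin{align}
\sum_\bN\|Z_{N,\bN}\|_{L^2}&\lesssim(e+e^2)N^{\al/2}m_N,\label{Z1}\\
\sum_{\Nmin\le2^{-13}N}\|Z_{N,\bN}\|_{L^2}&\lesssim(e^{3/2}+e^2)N^{\al/2}m_N,\label{Z2}\\
\sum_{\Nmin\le8N}\|Z_{N,\bN}\|_{L^\infty L^2}&\lesssim e^2N^\al m_N.\label{Z3}
\end{align}
In particular,
\begin{equation}\label{Nonlinearity}
\|P_N\cN\|_{L^2}+N^{-1/2}\|P_N\cN\|_{L^2L^\infty}\lesssim(e+e^2)N^{\al/2}m_N=(e+e^2)d_NN^{\al-\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Put $H=\Nmax$. For the triples with $H<2^{10}N$, the first two bounds follow from Lemma \ref{t:Trilinear}. The third follows by putting the two lower factors in $L^\infty$.

Let $H\ge2^{10}N$. We claim that $\|Z_{N,\bN}\|_{L^2L^1}\lesssim em_H^2$. If $\Nmin\le H/8$, this follows from \eqref{Transversal} and \eqref{H1}. Otherwise, denote the input frequencies by $\xi_j$ and set $\lambda_1=\xi_2-\xi_3$, $\lambda_3=\xi_2-\xi_1$. Since $|\xi_1-\xi_2+\xi_3|\le16N$, we have $\lambda_1^2+\lambda_3^2\gtrsim H^2$. Inserting
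\[
1=\lambda_1\frac{\lambda_1}{\lambda_1^2+\lambda_3^2}+\lambda_3\frac{\lambda_3}{\lambda_1^2+\lambda_3^2}
\]
expresses $Z_{N,\bN}$ as $H^{-1}$ times an average of terms $\tilde P_N(\p_x(u\bar u)\,u)$ with all factors at frequency $\sim H$. The claim now follows from \eqref{H3} and \eqref{H1}.

Lemma \ref{t:Trilinear}, and the claim combined with Bernstein's inequality, give
\[
\frac{\|Z_{N,\bN}\|_{L^2}}{N^{\al/2}m_H}\lesssim\min\Big\{(e+e^2)\Big(\frac{\Nmin}H\Big)^{\al/4}\Big(\frac HN\Big)^{\al/2},\ e^2\Big(\frac NH\Big)^{s_c}\Big\}.
\]
We take the geometric mean with weight $s_c$ on the first entry. The result is at most a constant times $(e^{3/2}+e^2)(\Nmin/H)^{\al s_c/4}$. With \eqref{Slow}, this proves \eqref{Z1} and \eqref{Z2}. Finally,
\[
\|Z_{N,\bN}\|_{L^\infty L^2}\lesssim N^{1/2}e\Nmin^{\al/2}m_H^2\lesssim e^2(N\Nmin)^{\al/2}m_H,
\]
which sums to \eqref{Z3}.
\end{proof}

\section{Modified mass and momentum densities}\label{s:Density}
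In this section we construct densities that satisfy a local conservation law up to a small error in $L^1$. We use the multilinear notation and the symbol norm $\|\cdot\|$ of Appendix \ref{s:Forms}. The small constants $\eta\le2^{-13}$, $\eta'$ and $\delta_0$ depend only on $\al$ and are chosen in Appendix \ref{s:Resonance}.

Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $0<\delta\le\delta_0$ and $N/2\le|\xi_0|\le2N$, let
\begin{equation}\label{Bump}
p(\xi)=\chi^3\Big(\frac{\xi-\xi_0}{\delta N}\Big),\qquad
\kappa(\xi)=\chi\Big(\frac{\xi-\xi_0}{20\delta N}\Big),\qquad w=p(D)u.
\end{equation}
Only two values of $\delta$ will be used, and implicit constants may depend on them. Put
\[
V(\xi,\xi')=\frac{\om(\xi)-\om(\xi')}{\xi-\xi'},\qquad
\ell(\xi,\xi')=\frac{\xi+\xi'-2\xi_0}{2N}.
\]
Let $q(\xi,\xi')$ be either $p(\xi)p(\xi')$ (mass) or $\ell(\xi,\xi')p(\xi)p(\xi')$ (momentum), and let $q_0(\xi)=q(\xi,\xi)$.

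By a \emph{quartic density at frequency $N$} we mean the real part of a sum, over triples with $\Nmin\le8N$, of averages of $\overline{\tu_N}\,Z_{N,\bN}$ with uniformly bounded total variation. We call it \emph{unbalanced} if only triples with $\Nmin\le\eta N$ occur. By \eqref{Z3}, a quartic density is $O(e^2N^\al m_N^2)$ in $L^\infty L^1$.

\begin{proposition}\label{t:Density}
Assume $e=e_N\le1$. There are real functions
\[
M=q[u,u]+\Re\,b[u]+B,\qquad J=(qV)[u,u]-\Re\,f[u]-F
\]
with the following properties.
\begin{enumerate}
\item Density-flux identity: $\p_tM+\p_xJ=R$, where $\|R\|_{L^1}\lesssim e^2m_N^2$.
\item Unbalanced corrections: $N^\al B$ and $NF$ are unbalanced quartic densities at frequency $N$.
\item Diagonal corrections: the four-linear symbols $N^\al b$ and $Nf$ are bounded, smooth at scale $N$, and supported where all $|\xi_j-\xi_0|\le40\delta N$. They satisfy
\begin{equation}\label{DiagonalValue}
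f(\xi,\xi,\xi,\xi)+\om'(\xi)\,b(\xi,\xi,\xi,\xi)=\tfrac12q_0'(\xi).
\end{equation}
\end{enumerate}
\end{proposition}

In particular, $N^\al\Re\,b[u]$ and $N\Re\,f[u]$ are also quartic densities. The proof occupies the rest of this section. We write $\om_j=\om(\xi_j)$, $\kappa_j=\kappa(\xi_j)$, $V_{ij}=V(\xi_i,\xi_j)$, $\ell_{ij}=\ell(\xi_i,\xi_j)$, and
\[
\xi_*=\xi_1-\xi_2+\xi_3,\qquad\zeta=\xi_*-\xi_4,\qquad\Omega=\om_1-\om_2+\om_3-\om_4.
\]
Since $u_t=-i\om(D)u+i\cN$, we have
\begin{equation}\label{Source}
\p_tq[u,u]+\p_x(qV)[u,u]=2\Re\big(ir[u]\big),\qquad r=q(\xi_*,\xi_4).
\end{equation}
If a piece $r'$ of the source has the form $r'=\Omega b'+\zeta f'$, then
\begin{equation}\label{NormalForm}
ir'[u]=-\p_tb'[u]+\p_xf'[u]+S_{b'},
\end{equation}
where $S_{b'}$ is the sum of the four terms obtained from $b'[u]$ by replacing one argument with $i\cN$. So $b'$ and $f'$ can be moved into $M$ and $J$, at the price of estimating $S_{b'}$ in $L^1$.

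We split the first three arguments of $r$ into dyadic pieces $u_{N_1},u_{N_2},u_{N_3}$. Only triples with $\Nmax\ge N/100$ contribute.

\subsection{Normal form analysis for two low frequencies}
Consider the triples with $\Nmed\le\eta N$. With $u_{lo}=\sum_{K\le\eta N}u_K$, their sum is
\[
2r[u_{lo},u_{lo},u,u]+r[u_{lo},u,u_{lo},u].
\]
The function $|u_{lo}|^2q[u,u]$ is real, so it makes no contribution to \eqref{Source}. In the first term we may therefore replace $r$ by
\[
r'=q(\xi_*,\xi_4)-q(\xi_3,\xi_4).
\]
On a piece whose low frequencies are $k\le K$, we have $\|r'\|\lesssim K/N$.

If $k>K/16$, we put the piece into $R$. By \eqref{Transversal} its $L^1$ norm is $O((K/N)e^2m_N^2)$, which is summable. If $k\le K/16$, we apply \eqref{NormalForm} with
\[
b'=\frac{r'}{\Omega-\zeta V_{34}},\qquad f'=-V_{34}b'.
\]
For all pieces of the second term we take $b'=r/\Omega$ and $f'=0$. By Lemma \ref{t:Resonance}(1) and (2), in both cases $\|b'\|\lesssim N^{-\al}$ and $\|f'\|\lesssim N^{-1}$. These symbols are supported where $N/8\le|\xi_*|,|\xi_4|\le8N$, so they give corrections of the form required in (2).

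It remains to estimate $S_{b'}$. When $\cN$ replaces one of the two high arguments, \eqref{Nonlinearity} and \eqref{Trilinear} give the summable bound $e^2m_N^2(kK/N^2)^{\al/4}$.

Now let $\cN$ replace a low argument. We call its frequency $K$ and the other low frequency $k$, with no ordering assumed. There are two bounds for this term:
\begin{align*}
N^{-\al}\|P_K\cN\|_{L^2L^\infty}\|u_k\tu_N\|_{L^2}\|\tu_N\|_{L^\infty L^2}&\lesssim e^2m_N^2\,d_K\Big(\frac KN\Big)^\al,\\
N^{-\al}\|P_K\cN\|_{L^2}\|u_k\tu_N\tu_N\|_{L^2}&\lesssim e^2m_N^2\,\frac{d_K}{d_N}\Big(\frac KN\Big)^{\al-\frac12}\Big(\frac kN\Big)^{\al/4}.
\end{align*}
We take their geometric mean with weight $\theta=\al/(2\sigma+1)$ on the second. By \eqref{Slow}, $d_Kd_N^{-\theta}\le e_K^{1-\theta}(N/K)^{\sigma\theta}$. The term is therefore bounded by a constant times
\[
e^2m_N^2(K/N)^{\al/2}(k/N)^{\al\theta/4},
\]
and the sum over $k,K\le\eta N$ is $O(e^2m_N^2)$.

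\subsection{Normal form analysis away from the diagonal}
For the triples with $\Nmed>\eta N$ we split
\[
r=r_d+r_o,\qquad r_d=r\kappa_1\kappa_2\kappa_3,
\]
and treat $r_o$ here. Put $H=\Nmax$ and $k=\Nmin$, so that $\Nmed\sim H\gtrsim N$. By Lemma \ref{t:Resonance}(4), the polynomial
\begin{equation}\label{QDef}
Q=(\xi_1-\xi_4)(\xi_2-\xi_3)+(\xi_3-\xi_4)(\xi_2-\xi_1)
\end{equation}
satisfies $\|1/Q\|\lesssim H^{-2}$ on the support of such a piece. Hence any form $g[v_1,v_2,v_3,v_4]$ with that support is $\|g\|H^{-2}$ times an average of the products
\begin{equation}\label{Pairs}
\p_x(v_1\bar v_4)\,\p_x(v_3\bar v_2),\qquad\p_x(v_3\bar v_4)\,\p_x(v_1\bar v_2).
\end{equation}
In each pair the larger frequency $K$ satisfies $N\lesssim K\lesssim H$. By \eqref{Slow},
\begin{equation}\label{PairBound}
Km_K\lesssim H(N/H)^{s_c/2}m_N.
\end{equation}

If $k>\eta'N(N/H)^4$, we put the piece into $R$. By \eqref{Pairs}, \eqref{PairBound} and \eqref{H3}, its $L^1$ norm is $O(e^2m_N^2(N/H)^{s_c})$. For each $H$ there are $O(1+|\log(H/N)|)$ such triples, so the sum is $O(e^2m_N^2)$.

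If $k\le\eta'N(N/H)^4$, then $r_o=r$, and we apply \eqref{NormalForm} with $b'=r/\Omega$ and $f'=0$. Lemma \ref{t:Resonance}(3) gives $\|b'\|\lesssim N^{-\al}$, so the correction has the form required in (2). The terms of $S_{b'}$ are of three kinds.
\begin{itemize}
\item If $\cN$ replaces the fourth argument, the $L^1$ norm is $O(N^{-\al}\|\tilde P_N\cN\|_{L^2}\|Z_{N,\bN}\|_{L^2})$. We sum with Lemma \ref{t:Cubic}.
\item If $\cN$ replaces one of the two inputs of frequency $\sim H$, then \eqref{Nonlinearity} and \eqref{Trilinear} give
\[
N^{-\al}\cdot eH^{\al/2}m_H\cdot e(kN)^{\al/4}m_H\lesssim e^2m_N^2(N/H)^{s_c}(k/N)^{\al/8}.
\]
Here we used $k/N\lesssim(N/H)^4$.
\item If $\cN$ replaces the input of frequency $k$, we use \eqref{Pairs}. The pair containing $P_k\cN$ is bounded in $L^2$ by a constant times $Km_K\|P_k\cN\|_{L^2L^\infty}$, and the other pair is bounded by \eqref{H3}. With \eqref{Nonlinearity} and \eqref{PairBound}, this gives $O(e^3m_N^2(N/H)^{s_c}(k/N)^\al)$.
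\end{itemize}
Each kind sums to $O(e^2m_N^2)$.

\subsection{Normal form analysis near the diagonal}
The remaining source is $2\Re(ir_d[u])=is[u]$. Here $s$ is obtained by symmetrizing
\[
r_d(\xi_1,\xi_2,\xi_3,\xi_4)-r_d(\xi_2,\xi_1,\xi_4,\xi_3)
\]
in $\xi_1\leftrightarrow\xi_3$ and in $\xi_2\leftrightarrow\xi_4$. For a function $g$ of one variable, let
\[
\langle g\rangle=\int_0^1\!\!\int_0^1g\big(\xi_4+\theta(\xi_1-\xi_4)+\theta'(\xi_3-\xi_4)\big)\,d\theta\,d\theta'.
\]
On the hyperplane $\zeta=0$, near $(\xi_0,\xi_0,\xi_0,\xi_0)$, we have
\begin{align*}
s&=\tfrac12\big(q_0(\xi_2)+q_0(\xi_4)-q_0(\xi_1)-q_0(\xi_3)\big)\prod_j\kappa_j
=\tfrac12(\xi_1-\xi_4)(\xi_3-\xi_4)\langle q_0''\rangle\prod_j\kappa_j,\\
\Omega&=-(\xi_1-\xi_4)(\xi_3-\xi_4)\langle\om''\rangle.
\end{align*}
We define, on all of $\R^4$,
\[
b=-\frac{\langle q_0''\rangle}{2\langle\om''\rangle}\prod_j\kappa_j,\qquad f=\frac{s-\Omega b}{\zeta}.
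\]
On the support of $\prod_j\kappa_j$ we have $-\langle\om''\rangle\sim N^{\al-2}$, and $s-\Omega b$ vanishes on $\zeta=0$. So both symbols are smooth, and their bounds follow by scaling. By \eqref{Nonlinearity} and \eqref{H2}, $\|S_b\|_{L^1}\lesssim e^2m_N^2$. We apply \eqref{NormalForm} and take real parts.

To check \eqref{DiagonalValue}, set $\xi_1=\xi_3=\xi+h$ and $\xi_2=\xi_4=\xi-h$. The cutoffs $\kappa_j$ then equal $1$ wherever they matter, and
\[
s=q(\xi+3h,\xi-h)-q(\xi-3h,\xi+h)=2hq_0'(\xi)+O(h^2).
\]
Also $\zeta=4h$ and $\Omega=4h\om'(\xi)+O(h^2)$. Dividing $s=\Omega b+\zeta f$ by $4h$ and letting $h\to0$ gives \eqref{DiagonalValue}.

All the corrections are absolutely summable in $C([0,T];L^1)$, and all the errors are absolutely summable in $L^1$. This proves Proposition \ref{t:Density}.

\section{Interaction Morawetz estimates}\label{s:Morawetz}
In this section we prove Proposition \ref{t:Improve}. Each of its bounds follows directly from \eqref{H1}--\eqref{H3} if one of the numbers $e_N,e_K,e_H$ involved exceeds $1$. We may therefore assume that these numbers are at most $1$.

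\subsection{The energy bound and the interaction identity}
Integrating the mass identity of Proposition \ref{t:Density} gives
\[
\|w\|_{L^\infty L^2}^2\le\|w(0)\|_{L^2}^2+Ce^2m_N^2\lesssim\mu_Nm_N^2.
\]
The piece $u_N$ is a finite sum of averages of translates of such functions $w$, so \eqref{I1} follows. For both mass and momentum we also obtain
\begin{equation}\label{DensityBound}
\|M\|_{L^\infty L^1}+\|R\|_{L^1}\lesssim\mu_Nm_N^2\le\mu_Ne_N^2N^{\al-1}.
\end{equation}

Let $(M_i,J_i,R_i)$, $i=1,2$, be translates of any two triples from Proposition \ref{t:Density}. The functions $M_i$ and $J_i$ are integrable in $x$ and have bounded Fourier support. Thus $M_i$ is absolutely continuous in time with values in $L^1$, and
\[
\frac d{dt}\iint_{x>x'}M_1(x)M_2(x')=\int(J_1M_2-M_1J_2)\,dx+\iint_{x>x'}\big(R_1(x)M_2(x')+M_1(x)R_2(x')\big).
\]
Consequently,
\begin{equation}\label{Interaction}
\Big|\iint(J_1M_2-M_1J_2)\,dx\,dt\Big|\lesssim\prod_{i=1,2}\big(\|M_i\|_{L^\infty L^1}+\|R_i\|_{L^1}\big).
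\end{equation}

\subsection{The diagonal interaction}
Use the subscripts $\rho$ and $\pi$ for the mass and the momentum associated with the same $w$. Set $\Lambda=e^2N^{\al-1}m_N^2$ and
\[
\mathcal J(y)=\iint\big(J_\pi M_\rho^y-M_\pi J_\rho^y-J_\rho M_\pi^y+M_\rho J_\pi^y\big)\,dx\,dt.
\]
By \eqref{DensityBound} and \eqref{Interaction}, $|\mathcal J(y)|\lesssim\mu_N\Lambda$.

We expand the densities and fluxes. By \eqref{Z2}, a product of a quadratic term and an unbalanced correction contributes at most a constant times
\[
N^{-1}\|\tu_N\|_{L^6}^3\sum_{\Nmin\le\eta N}\|Z_{N,\bN}\|_{L^2}\lesssim e^{1/2}\Lambda.
\]
By \eqref{Z1}, a product of two corrections contributes at most a constant times
\begin{equation}\label{Octic}
N^{-1-\al}\|\tu_N\|_{L^\infty}^2\Big(\sum_\bN\|Z_{N,\bN}\|_{L^2}\Big)^2\lesssim e^2\Lambda.
\end{equation}
Let $\mathcal J_4$ collect the products of two quadratic terms, and let $\mathcal J_6$ collect the products of a quadratic term and a diagonal correction. We have shown that
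\begin{equation}\label{J4J6}
|\mathcal J_4(y)+\mathcal J_6(y)|\lesssim\mu_N\Lambda.
\end{equation}

\subsubsection{The sign of the quartic term}
The term $\mathcal J_4(y)$ is the integral of the form with symbol $(\ell_{12}-\ell_{34})(V_{12}-V_{34})$, applied to $(w,w,w^y,w^y)$. Only the hyperplane $\zeta=0$ matters. There $\xi_1-\xi_4=\xi_2-\xi_3$, and the symbol equals
\begin{equation}\label{QuarticSymbol}
N^{-1}(\xi_1-\xi_4)(\xi_2-\xi_3)\,\Gamma,\qquad
\Gamma=\int_0^1\!\!\int_0^1\om''\big(\theta'\xi_4+(1-\theta')\xi_3+\theta(\xi_1-\xi_4)\big)\,d\theta'\,d\theta.
\end{equation}
Suppose that $\xi_0>0$; the other case follows by reflection. For $\xi>0$,
\[
\om'(\xi)=C_\al\int_0^\infty\frac{z^{\al-1}}{z+\xi}\,dz,\qquad C_\al=\frac{\al\sin\pi\al}{\pi}>0.
\]
The $\theta'$ integral in \eqref{QuarticSymbol} is a difference quotient of $\om'$. Hence, on $\zeta=0$,
\[
\Gamma=-C_\al\int_0^1\!\!\int_0^\infty\frac{z^{\al-1}\,dz\,d\theta}{\big(z+\theta\xi_1+(1-\theta)\xi_4\big)\big(z+\theta\xi_2+(1-\theta)\xi_3\big)}.
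\]
With $g_{z,\theta}(\xi,\xi')=(\xi-\xi')/(z+\theta\xi+(1-\theta)\xi')$, this gives
\begin{equation}\label{Sign}
\mathcal J_4(y)=-\frac{C_\al}N\int_0^1\!\!\int_0^\infty z^{\al-1}\big\|g_{z,\theta}[w,w^y]\big\|_{L^2}^2\,dz\,d\theta\le0.
\end{equation}

\subsubsection{The Strichartz bound}
The term $\mathcal J_6(0)$ is the real part of the integral of a six-linear form in $u$. Its symbol has size $N^{-1}$, is smooth at scale $N$, and is supported near $(\xi_0,\dots,\xi_0)$. Write $\ell_0(\xi)=(\xi-\xi_0)/N$. By \eqref{DiagonalValue}, the value of the symbol at $(\xi,\dots,\xi)$ is
\[
2p^2\big(\ell_0(f_\rho+\om'b_\rho)-(f_\pi+\om'b_\pi)\big)=p^2\big(\ell_0(p^2)'-(\ell_0p^2)'\big)=-N^{-1}p^4.
\]
Let $v=p^{2/3}(D)u$, noting that $p^{2/3}$ is smooth by \eqref{Bump}. The form $-N^{-1}|v|^6$ has the same symbol on the diagonal. By Taylor's formula, the difference of the two symbols is $\sum_{j=1}^5(\xi_j-\xi_{j+1})g_j$, where the $g_j$ are supported near $(\xi_0,\dots,\xi_0)$ and $\|g_j\|\lesssim N^{-2}$. Therefore
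\[
\big|\mathcal J_6(0)+N^{-1}\|v\|_{L^6}^6\big|\lesssim N^{-2}\sup_y\big\|\p_x\big(\tu_N\overline{\tu_N^y}\big)\big\|_{L^2}\|\tu_N\|_{L^6}^3\|\tu_N\|_{L^\infty}\lesssim e\Lambda.
\]
Together with \eqref{J4J6} and \eqref{Sign}, this yields $\|v\|_{L^6}^6\lesssim\mu_NN\Lambda$. Summing over finitely many $\xi_0$ proves \eqref{I2} for every $N$.

\subsubsection{The diagonal bilinear bound}
By \eqref{I2}, for every $y$ we now have $|\mathcal J_6(y)|\lesssim N^{-1}\|\tu_N\|_{L^6}^6\lesssim\mu_N\Lambda$. Hence $|\mathcal J_4(y)|\lesssim\mu_N\Lambda$. Put
\[
X(y)=\|\p_x(w\bar w^y)\|_{L^2}^2,\qquad X=\sup_yX(y)<\infty.
\]
In the variables $(\xi_j-\xi_0)/(\delta N)$, the function $\Gamma/\om''(\xi_0)-1$ and its derivatives are $O(\delta)$ on bounded sets. Its symbol norm on $(\operatorname{supp}p)^4$ is thus at most $C\delta$, with $C$ independent of $\delta$. By \eqref{QuarticSymbol} and the Cauchy--Schwarz inequality,
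\[
\Big|\frac{N}{\om''(\xi_0)}\mathcal J_4(y)-X(y)\Big|\le C\delta X.
\]
We fix $\delta=\delta_1\le\delta_0$ with $C\delta_1\le\frac12$ and take the supremum over $y$. This gives
\begin{equation}\label{XBound}
X\lesssim\mu_Ne_N^2N^2m_N^2.
\end{equation}

\subsection{The transversal interaction}
Let $K\le H$. Let $w_1,w_2$ be as in \eqref{Bump}, at frequencies $K,H$, with centers $\xi^{(1)},\xi^{(2)}$ and a common width $\delta=\delta_2\le\delta_1/2$. Assume that
\begin{equation}\label{Separated}
|\xi^{(1)}-\xi^{(2)}|\ge\delta_1H/2.
\end{equation}
Since $\om'(\xi)=\al\operatorname{sgn}(\xi)|\xi|^{\al-1}$, we then have
\[
|\om'(\xi^{(1)})-\om'(\xi^{(2)})|\ge c(\al,\delta_1)K^{\al-1}.
\]

We apply \eqref{Interaction} to the two mass densities, with the second translated by $y$. By \eqref{DensityBound}, its right side is $O(\mu_Ke_K^2K^{\al-1}m_H^2)$. The quartic part of the left side has symbol $V_{12}-V_{34}$. With $Y=\sup_y\|w_1w_2^y\|_{L^2}^2$, this part equals
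\[
\big(\om'(\xi^{(1)})-\om'(\xi^{(2)})\big)\|w_1w_2^y\|_{L^2}^2+O(\delta_2K^{\al-1}Y),
\]
where the last constant is independent of $\delta_2$. We fix $\delta_2$ small enough to absorb this error.

For the other parts, let $Z_K,Z_H$ stand for the cubic factors in the quartic densities, with their norms summed over triples. We obtain
\[
Y\lesssim\mu_Ke_K^2m_H^2+H^{-\al}\|\tu_K^2\tu_HZ_H\|_{L^1}+K^{-\al}\|\tu_KZ_K\tu_H^2\|_{L^1}+(KH)^{-\al}\|\tu_KZ_K\tu_HZ_H\|_{L^1}.
\]
If $H\ge2^{10}K$, we use \eqref{Transversal}, Lemma \ref{t:Cubic} and Bernstein's inequality. The last three terms are bounded by
\begin{align*}
H^{-\al}\|\tu_K\tu_H\|_{L^2}\|\tu_K\|_{L^\infty}\|Z_H\|_{L^2}&\lesssim e_He_K^2m_H^2,\\
K^{-\al}\|\tu_K\tu_H\|_{L^2}\|Z_K\|_{L^2L^\infty}\|\tu_H\|_{L^\infty L^2}&\lesssim e_K^3m_H^2,\\
(KH)^{-\al}\|\tu_K\tu_H\|_{L^2}\|Z_K\|_{L^\infty}\|Z_H\|_{L^2}&\lesssim e_He_K^4m_H^2.
\end{align*}
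If $H<2^{10}K$, then \eqref{I2} and \eqref{Z1} bound the two sextic terms by $O(\mu_H^{1/2}e_K^2m_H^2)$. The last term is estimated as in \eqref{Octic}. In both cases,
\begin{equation}\label{YBound}
Y\lesssim(\mu_K+\mu_H)^{1/2}e_K^2m_H^2.
\end{equation}

To prove \eqref{I3}, split $u_K$ and $u_H$ by smooth partitions of unity into finitely many pieces, with frequencies in $|\xi-\xi^{(1)}|\le\delta_2K$ and $|\xi-\xi^{(2)}|\le\delta_2H$ respectively. If the centers of two pieces satisfy \eqref{Separated}, the pieces are averages of translates of $w_1$ and $w_2$. We then use \eqref{YBound} and Bernstein's inequality. Otherwise $K\sim H$, and both pieces are averages of translates of the function $w$ with frequency $H$, center $\xi^{(2)}$ and width $\delta_1$. We then use \eqref{XBound}. This completes the proof of Proposition \ref{t:Improve}.

\section{Global regularity and solutions in the energy space}\label{s:Global}
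In this section we close the bootstrap and deduce the main theorems. By the symmetry $u(t)\mapsto\bar u(-t)$, it suffices to consider $t\ge0$.

\begin{proof}[Proof of Theorem \ref{t:Apriori}]
Assume $u_0\ne0$. Let $\Theta(T)$ be the supremum, over all frequencies, of the ratios between the left and right sides of \eqref{H1}--\eqref{H3}. For this fixed solution, $e_N\ge d_N\gtrsim_{u_0}\min\{N^\gamma,N^{-\sigma}\}$. Since $u\in CH^\infty$ and $\gamma<s_c$, Bernstein's inequality shows that the ratios tend to zero as any frequency tends to $0$ or $\infty$, locally uniformly in $T$. Hence $\Theta$ is finite and continuous, and $\Theta(0)\le A^{-1}$. It suffices to show that $\Theta(T)\le1$ implies $\Theta(T)\le\frac12$.

Put $N_0=0$ in case (a). In case (b) we may assume $E\ge\epsilon$, and we put $N_0=(E/\epsilon)^{1/\gamma}N_*$. In both cases $e_N\le A\epsilon$ for $N\ge N_0$. We choose $A\ge4$ large and then $\epsilon$ small. Proposition \ref{t:Improve} then shows that a ratio is at most $\frac12$ whenever all its frequencies are at least $N_0$. This settles case (a).

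In case (b) we have $e_N\le AE$ for all $N$. For $N,K<N_0$ and $H\ge K$, we use Duhamel's formula with \eqref{Nonlinearity}, and H\"older's inequality in time:
\begin{align*}
\|u_N\|_{L^\infty L^2}&\le\big(A^{-1}+C(AE)(TN_0^\al)^{1/2}\big)m_N,\\
\|u_N\|_{L^6}^3&\le T^{1/2}\|u_N\|_{L^\infty}^2m_N\le C(AE)(TN_0^\al)^{1/2}e_NN^{\al/2}m_N,\\
\|\p_x(u_K\bar u_H^y)\|_{L^2}&\lesssim T^{1/2}\|u_K\|_{L^\infty}Hm_H\lesssim(TN_0^\al)^{1/2}e_KHm_H.
\end{align*}
If $T\le\tau(E)N_*^{-\al}$ with $\tau(E)$ small, these ratios are also at most $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Global}]
For $r>\frac12$ the space $H^r$ is an algebra. So \eqref{MMT} has unique local solutions in $H^r$, which depend on the data in a Lipschitz way on bounded time intervals as long as they stay bounded in $H^r$. The estimate $\|\cN\|_{H^s}\lesssim\|u\|_{L^\infty}^2\|u\|_{H^s}$ shows that higher regularity persists for as long as the $H^r$ norm is bounded.

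Let $r=\min\{s,1\}$, and let $u^{(n)}$ be the smooth solution with data $\sum_{N\le2^n}P_Nu_0$. The envelopes of these data are bounded by those of $u_0$. Theorem \ref{t:Apriori}, \eqref{EnvelopeSum} and conservation of mass give $\|u^{(n)}(t)\|_{H^r}\lesssim\|u_0\|_{H^r}$ on the time interval in the statement. Thus each $u^{(n)}$ exists on that whole interval. The sequence converges in $H^r$, locally uniformly in time, to the solution with data $u_0$, and this solution lies in $CH^s$. For the uniform bound with $s>1$, we repeat the argument with $r=\sigma=s$.

In case (1), the Strichartz bound passes to the limit. So $t\mapsto\|u_N(t)\|_{L^6_x}^6$ is integrable on $\R$. It is also Lipschitz, by the equation and the $H^r$ bound, and therefore tends to zero. By Bernstein's inequality, $\|u_N(t)\|_{L^\infty_x}\to0$ for each $N$. Since $\|u_N(t)\|_{L^\infty_x}\lesssim\min\{N^{1/2},N^{1/2-r}\}\|u_0\|_{H^r}$, we can sum over $N$ to get $\|u(t)\|_{L^\infty_x}\to0$.
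\end{proof}

\begin{proof}[Proof of Theorem \ref{t:EnergySpace}]
Here $s_c=\frac14$ and $(a_N)\in\ell^2$, so the hypothesis of Theorem \ref{t:Global}(2) holds for some $E$ and $N_*$. The solutions $u^{(n)}$ therefore exist on a common interval $[0,T]$, with $T$ arbitrary if $\|u_0\|_\cB\le\epsilon$. They satisfy
\[
N^{1/4}\|u_N^{(n)}\|_{L^\infty L^2}\lesssim c_N,\qquad(c_N)\in\ell^2.
\]
Thus their high frequency tails are uniformly small in $H^{1/4}$.

Next let $\psi_L=1-\chi(x/L)$. The commutator $[|D|^{1/2},\psi_L]$ has kernel bounded by $C\min\{1,|x-y|/L\}|x-y|^{-3/2}$. By Schur's test,
\[
\Big|\frac d{dt}\int\psi_L|u^{(n)}|^2\,dx\Big|\lesssim L^{-1/2}\|u_0\|_{L^2}^2.
\]
So the spatial tails are uniformly small in $L^2$, and all $u^{(n)}(t)$ lie in one compact subset of $H^{1/4}$.

Since $H^{1/4}\subset L^4$, the derivatives $\p_tu^{(n)}$ are bounded in $H^{-1/4}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^{1/4})$. The equation, the mass and the energy pass to the limit. For small data, a diagonal argument gives a global solution.
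\end{proof}

\appendix

\section{Multilinear forms}\label{s:Forms}
For a symbol $g$ on $\R^n$ we write
\[
g[v_1,\dots,v_n](x)=(2\pi)^{-n}\int e^{ix(\xi_1-\xi_2+\xi_3-\cdots)}g(\xi)\,\hat v_1(\xi_1)\overline{\hat v_2(\xi_2)}\hat v_3(\xi_3)\cdots d\xi,
\]
and $g[u]=g[u,\dots,u]$. Suppose that on the frequency set under consideration,
\[
g(\xi)=\int e^{i(y_1\xi_1-y_2\xi_2+\cdots)}\,d\nu(y)
\]
for a finite complex measure $\nu$. Then
\[
g[v_1,\dots,v_n]=\int v_1^{y_1}\bar v_2^{y_2}v_3^{y_3}\cdots d\nu(y).
\]
We call such an integral an \emph{average} when the total variation of $\nu$ is $O(1)$, and we let $\|g\|$ be the infimum of the possible total variations. By Minkowski's inequality, any estimate for a product that is uniform in translations holds for $g[v_1,\dots,v_n]$ with the factor $\|g\|$. We use three elementary facts.
\begin{enumerate}
\item The norm $\|\cdot\|$ is submultiplicative and invariant under invertible linear changes of variables.
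\item If $g$ is supported in a box with sides $L_j$ and $|\p^\beta g|\lesssim_\beta\prod_jL_j^{-\beta_j}$ for all $\beta$, then $\|g\|\lesssim1$. This follows by rescaling and Fourier inversion.
\item Let a real function $\Phi$ satisfy these bounds for $\beta\ne0$ on the double of a box. Then $\|1/\Phi\|\lesssim1$ on the part of the box where $|\Phi|\gtrsim1$. To see this, apply (2) to a cutoff times $G(\Phi)$, where $G$ is smooth and equals $1/x$ for $|x|\gtrsim1$.
\end{enumerate}
Dyadic regions are covered by finitely many boxes, using a partition of unity.

\section{Analysis of the resonances}\label{s:Resonance}
The system $\zeta=\Omega=0$ has solutions with $\{\xi_1,\xi_3\}\ne\{\xi_2,\xi_4\}$. For $\al=\frac12$, an example is $(\xi_1,\xi_2,\xi_3,\xi_4)=(4,9,4,-1)$. The first three parts of the next lemma show that our normal forms avoid all resonances. The fourth gives the splitting into transversal pairs.

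\begin{lemma}\label{t:Resonance}
Choose $\eta$ small depending on $\al$, and then $\eta',\delta_0$ small depending on $\al$ and $\eta$. Let $N_j/2\le|\xi_j|\le2N_j$ for $j=1,2,3$, and let $\xi_4\in\operatorname{supp}p$.
\begin{enumerate}
\item Let $\{N_1,N_2\}=\{k,K\}$ with $16k\le K\le\eta N$, and let $\xi_3$ or $\xi_*$ lie in $\operatorname{supp}p$. Then $\|(\Omega-\zeta V_{34})^{-1}\|\lesssim K^{-\al}$.
\item Let $N_1,N_3\le\eta N$ and $\xi_*\in\operatorname{supp}p$. Then $\|\Omega^{-1}\|\lesssim N^{-\al}$.
\item Let $\Nmed>\eta N$, $\Nmin\le\eta'N(N/\Nmax)^4$ and $\xi_*\in\operatorname{supp}p$. Then $\Nmin\le\eta N$ and $\|\Omega^{-1}\|\lesssim N^{-\al}$.
\item Let $\xi_*\in\operatorname{supp}p$ and $\kappa_1\kappa_2\kappa_3\ne1$. Then $\|Q^{-1}\|\lesssim\Nmax^{-2}$, with $Q$ as in \eqref{QDef}.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we check the lower bound and the derivative bounds needed for fact (3) of Appendix \ref{s:Forms}.

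(1) We have $\Omega-\zeta V_{34}=\om_1-\om_2-(\xi_1-\xi_2)V_{34}$, and $|\om_1-\om_2|\ge(2^{-\al}-8^{-\al})K^\al$. Both $\xi_3$ and $\xi_4$ are close to $\xi_0$, so the last term is $O(KN^{\al-1})=O(\eta^{1-\al}K^\al)$. After division by $K^\al$, all terms satisfy the derivative bounds on boxes with sides comparable to $N_1,N_2,N,N$.

(2) Here $|\xi_2|,|\xi_4|\ge N/4$, so $-\Omega\ge2(N/4)^\al-2(2\eta N)^\al\gtrsim N^\al$. Each $\om_j/N^\al$ satisfies the derivative bounds.

(3) Put $k=\Nmin$ and $H=\Nmax$. Since $H\ge N/100$, we have $k\le10^8\eta'N\le\eta N$. Let $\xi,\xi'$ be the two other input frequencies, and let $\xi''=\pm\xi\pm\xi'$ be their contribution to $\xi_*$. Then $|\xi''-\xi_4|\le2k+4\delta N$, so
\[
\Omega=\pm\om(\xi)\pm\om(\xi')-\om(\xi'')+O(k^\al+\delta N^\al).
\]
The numbers $|\xi|,|\xi'|,|\xi''|$ are, in some order, $x\le y\le x+y$ with $x\ge\eta N/2$. The function $y\mapsto x^\al+y^\al-(x+y)^\al$ is increasing, so
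\[
x^\al+y^\al-(x+y)^\al\ge(2-2^\al)x^\al.
\]
Up to an overall sign, every other signed sum of these three powers is at least $x^\al$. Hence $|\Omega|\gtrsim(\eta N)^\al$ when $\eta'$ and $\delta_0$ are small.

For the derivative bounds, fix a large constant $C_0=C_0(\al)$. If $H\le C_0N$, they hold for each $\om_j/N^\al$. If $H>C_0N$ and the high inputs are $\xi_1,\xi_3$, then $\Omega\sim H^\al$, and we use $\Phi=\Omega/H^\al$. If $H>C_0N$ and the high inputs are $\xi_2$ and $\xi_j$ with $j\in\{1,3\}$, then
\[
|\xi_j-\xi_2|\lesssim N,\qquad\om_j-\om_2=(\xi_j-\xi_2)V_{j2}.
\]
We take $\xi_j-\xi_2$ and $\xi_2$ as coordinates, with sides $N$ and $H$. In these coordinates $\om_j-\om_2$ satisfies the derivative bounds with size $NH^{\al-1}\le N^\al$, and we use $\Phi=\Omega/N^\al$.

(4) Let $\lambda_1=\xi_2-\xi_3$, $\lambda_3=\xi_2-\xi_1$ and $\lambda=|\lambda_1|+|\lambda_3|$. Then
\[
\xi_1=\xi_*+\lambda_1,\qquad\xi_3=\xi_*+\lambda_3,\qquad\xi_2=\xi_*+\lambda_1+\lambda_3.
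\]
Some input is at distance at least $20\delta N$ from $\xi_0$, so $\lambda\ge18\delta N$. Also $\lambda\ge\Nmax/2-|\xi_*|$, and hence $\lambda\gtrsim\Nmax$. Since $|\zeta|\le4\delta N$,
\[
Q=\lambda_1^2+\lambda_3^2+\zeta(\lambda_1+\lambda_3)\ge\big(\tfrac12-\tfrac29\big)\lambda^2\gtrsim\Nmax^2.
\]
Finally, $Q$ is a quadratic form in variables of size $O(\Nmax)$, so we may take $\Phi=Q/\Nmax^2$.
\end{proof}

\end{document}
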